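\documentclass[aps,prb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\D}{\text{d}}
\newcommand{\bz}{\int\frac{\D^2k}{4\pi^2}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Dynamical Quantum Phase Transitions in Two-Dimensional Multiband
Systems and in the Kitaev Honeycomb Model: Exact Criteria and Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dynamical quantum phase transition (DQPT) is a nonanalyticity of the rate
function of the Loschmidt echo. For two-dimensional two-band systems it was
shown in [Schmitt and Kehrein, Phys. Rev. B \textbf{92}, 075114 (2015)] that
DQPTs follow from inverted mode occupation and appear in the second
derivative. Here we settle their occurrence and their form for almost every
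quench between finite-range quadratic fermion Hamiltonians in two dimensions,
with any number of bands and any filling. DQPTs are absent if and only if one
fixed set of post-quench bands stays within an angle $\pi/4$ of the initially
filled subspace at all momenta. This is also exactly the case in which the
time-averaged rate function is given by a fidelity. Every DQPT has the exponent
$3/2$, with an explicit amplitude. For the Kitaev honeycomb model we obtain the
criterion in closed form and classify all critical times. DQPTs occur also
within a single gapped phase, and a gapless initial state produces
singularities with exponent $3$ or $2$. Moreover, a quench without real time
zeros in the flux-free sector has no DQPT in any flux sector.
\end{abstract}

\maketitle

\section{Introduction}
Cold atoms and trapped ions can be isolated so well that their unitary dynamics
can be followed in the laboratory.\cite{greiner,kinoshita,jurcevic} The simplest
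way to start such dynamics is a \emph{quantum quench}: the ground state
$|\psi_i\rangle$ of a Hamiltonian $H_0$ is evolved with a different Hamiltonian
$H_1$.

Heyl, Polkovnikov, and Kehrein\cite{heyl2013} treated
\begin{align}
Z(z)=\langle\psi_i|e^{-zH_1}|\psi_i\rangle
\end{align}
as a partition function in the complex time plane. If its zeros reach the real
time axis $z=it$, the rate function of the Loschmidt echo,
\begin{align}
r(t)=-\lim_{N\to\infty}\frac1N\ln|Z(it)|^2\ ,
\end{align}
can become nonanalytic. This is called a dynamical quantum phase transition
(DQPT). Such transitions have since been
observed.\cite{jurcevic,flaeschner}

In two dimensions the zeros fill areas. Vajna and D\'ora\cite{vajna2015} showed
that in two-band systems a change of the modulus of the Chern number enforces
DQPTs. Schmitt and Kehrein\cite{sk} studied BCS-type two-band systems and the
Kitaev honeycomb model.\cite{kitaev} They related DQPTs to modes with occupation
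$1/2$ and showed that the second derivative of $r(t)$ is singular at the edges of
the areas. In the Kitaev model they found DQPTs for quenches across a phase
boundary or within the gapless phase, and a smooth rate function within the
gapped phases. Following Heyl and Vojta,\cite{hv} they also linked the absence
of DQPTs to a long time limit given by the ground state fidelity. The two-band
criterion was later expressed through fidelities and
overlaps.\cite{zeng,haque} It can be met without crossing a phase boundary in
several models.\cite{vajna2014,haque,mcss}

Much less is known for more than two bands. For a \emph{single} filled band,
Huang and Balatsky\cite{hb} showed that a zero requires all overlaps with the
post-quench bands to be at most $1/2$. Mendl and Budich\cite{mb} argued by
counting dimensions that this generically suffices, and they left a strict
criterion for several filled bands as an open problem. Mas{\l}owski et
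al.\cite{mcss} related the singularity to the density of zeros. They found an
inverse square root divergence of this density in two-band models, corresponding
to an exponent $3/2$, but concluded that it does not appear to be generic beyond
two bands. In recent multiband work the critical times are inferred
numerically.\cite{ms2026}

In this work we answer both questions for almost every quench between
finite-range quadratic Hamiltonians, with or without pairing. We derive a
necessary and sufficient criterion for any number of bands and any filling, and
we prove that the exponent $3/2$ is generic. We also show that the time-averaged
rate function is given by a fidelity exactly when there are no DQPTs. The Kitaev
model is not generic in this sense and is solved separately. The solution
corrects two conclusions of Ref.~\onlinecite{sk}: DQPTs do occur within a gapped
phase, and they are not confined to the edges of the areas of zeros.

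Section~\ref{sec:model} introduces the models and the dynamical partition
function. Section~\ref{sec:zeros} treats the singularities, the criterion, and
the long time limit for general multiband systems. Section~\ref{sec:kitaev}
contains the solution of the Kitaev model and an extension to all flux sectors.
The more technical proofs are given in the appendices.

\section{The Kitaev honeycomb model and its multiband
generalization\label{sec:model}}
\subsection{The models}
The Kitaev model couples spins $1/2$ along the three link types
$\alpha\in\{x,y,z\}$ of a honeycomb lattice,
\begin{align}
H(\vec J)=-\sum_{\alpha}\sum_{\alpha\text{-links}}
J_\alpha\sigma_j^\alpha\sigma_l^\alpha\ .
\end{align}
Each configuration $u_{jl}=-u_{lj}=\pm1$ of a static gauge field gives a free
Majorana Hamiltonian\cite{kitaev} $H=\frac14\sum h_{jl}c_jc_l$ with
\begin{align}
h=2\sum_\alpha J_\alpha T_\alpha\ .\label{eq:T}
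\end{align}
Here $(T_\alpha)_{jl}=iu_{jl}$ on $\alpha$-links, and all other entries vanish. On a
periodic lattice $T_\alpha$ is Hermitian and $T_\alpha^2=1$. The ground state lies
in the flux-free sector, where the two bands are $\pm2|f_{\vec J}(\vec k)|$ with
\begin{align}
f_{\vec v}(\vec k)=v_xe^{ik_x}+v_ye^{ik_y}+v_z\ .
\end{align}
We take $J_\alpha>0$ and $J_x+J_y+J_z=1$. The gapped phase $A_\alpha$ is the region
$J_\alpha>1/2$. In the gapless phase $B$ all $J_\alpha<1/2$, and $f_{\vec J}$
vanishes at two Dirac points.

More generally, let $h_0(\vec k)$ and $h_1(\vec k)$ be Hermitian $M\times M$ Bloch
Hamiltonians before and after the quench. Their entries are trigonometric
polynomials of degree at most $R$ in $k_x$ and in $k_y$, for some fixed $R\geq2$.
We consider two classes. In number-conserving systems there is no constraint. In
BCS-type systems $M$ is even and $h(-\vec k)=-h(\vec k)^*$ in the Majorana basis.
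We assume that $h_0(\vec k)$ is invertible for all $\vec k$ and has $m$ negative
eigenvalues, $0<m<M$. No gap is required for $h_1$.

The coefficients of $(h_0,h_1)$ range over an open subset of a finite-dimensional
real vector space. \emph{Almost every quench} refers to Lebesgue measure on this
set. The four momenta with $\vec k=-\vec k$ are called \emph{invariant momenta}.

\subsection{Post-quench dynamics}
Let $P_0=VV^\dagger$ project onto the filled states of $h_0(\vec k)$, where $V$ is
an $M\times m$ isometry. The Loschmidt echo factorizes over momenta, and
\begin{align}
r(t)&=-\eta\bz\ln|G(\vec k,t)|\ ,\label{eq:r}\\
G(\vec k,t)&=\det\left(V^\dagger e^{-ith_1}V\right)\ .
\end{align}
Here $\eta=2$ for number-conserving and $\eta=1$ for BCS-type systems. As in
Ref.~\onlinecite{sk}, the integral \eqref{eq:r} is taken as the thermodynamic
limit, and a DQPT is a real time at which it is not real analytic. The function
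$G$ is real analytic in $\vec k$ and entire in $t$.

For almost every quench the eigenvalues $E_1<\dots<E_M$ of $h_1(\vec k)$ are
distinct at all $\vec k$ and rationally independent at almost all $\vec k$
(appendix~\ref{app:generic}). Let $\Pi_j$ be the corresponding projectors. For a
set $S$ of $m$ bands put $P_S=\sum_{j\in S}\Pi_j$ and $\xi^S=\prod_{j\in S}\xi_j$. By
the Cauchy--Binet formula, $G$ is the value at $\xi_j=e^{-iE_jt}$ of the polynomial
\begin{align}
F(\vec k,\xi)=\det\Big(\sum_j\xi_jV^\dagger\Pi_jV\Big)=\sum_Sp_S(\vec k)\,\xi^S\ .
\label{eq:F}
\end{align}
The weights $p_S=\det(V^\dagger P_SV)$ are non-negative and add up to one.

The role of the mode occupation will be played by
\begin{align}
n_S(\vec k)=\left\|V^\dagger(1-P_S)V\right\|\ .
\end{align}
This is the largest occupation of any orbital built from the bands outside $S$.
Equivalently, it is the squared sine of the largest angle between the ranges of
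$P_0$ and $P_S$.

\section{Zeros of the partition function and critical times\label{sec:zeros}}
\subsection{General aspects\label{sec:fold}}
We call a real zero $(\vec k,t)$ of $G$ \emph{regular} if the Jacobian
\begin{align}
\mathcal J=\IM\left(\partial_{k_x}G^*\,\partial_{k_y}G\right)
\end{align}
does not vanish there. A regular zero is a phase vortex that moves through the
Brillouin zone.\cite{flaeschner,mb} If all zeros at a given time are regular, then
$r$ is analytic at that time (appendix~\ref{app:local}).

Near a real zero $(\vec k_c,t_c)$ with $\partial_tG\neq0$ we can write
$G=[t-\zeta(\vec k)]\,G_1$, where $G_1$ is analytic and nonzero and $\zeta=a+ib$. Thus
$z=i\zeta$ is a zero of the partition function. We call the real zero a
\emph{fold} if $\nabla b\neq0$ and if $a$, restricted to the curve $b=0$, has a
nondegenerate extremum at $\vec k_c$. Let $q\neq0$ be its second derivative with
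respect to arc length. At a fold a pair of vortices is created ($q>0$) or
annihilated ($q<0$).

To find the contribution of a fold we use $b$ and a coordinate $y$ along the curve
as integration variables. In appendix~\ref{app:local} we show that, for a smooth
weight $w$ with small support,
\begin{multline}
\int\D b\;w(y,b)\ln|t-a(y,b)-ib|\\
=\text{smooth}+A(t,y)\,|t-a(y,0)|\ .\label{eq:transverse}
\end{multline}
The function $A$ is smooth and equals $\pi w/[1+(\partial_ba)^2]$ at $b=0$,
$t=a(y,0)$. At the fold $\nabla a$ is parallel to $\nabla b$, and
$w=1/(4\pi^2|\nabla b|)$ if $y$ is arc length. Hence
$A=|\nabla b|/(4\pi|\nabla\zeta|^2)$ there, with
$|\nabla\zeta|^2=|\nabla a|^2+|\nabla b|^2$.

A change of $y$ with unit derivative at the fold gives $a(y,0)=t_c+qy^2/2$. Let
$\delta=t-t_c$ and $[X]_+=\max(X,0)$. For $q>0$ we write $|X|=-X+2[X]_+$ with
$X=\delta-qy^2/2$. The first term has a smooth integral, and the second yields
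\begin{align}
2\int\D y\,A\,[X]_+=\frac83\sqrt{\frac2q}\,A(t_c,0)\,[\delta]_+^{3/2}\,
\big(1+O(\delta)\big)\ .
\end{align}
For $q<0$ the same holds with $\delta\to-\delta$ and $q\to|q|$. All contributions on
one side of $t_c$ have the same sign, so different folds cannot cancel.

In appendix~\ref{app:generic} we prove that other types of zeros occur only for a
set of quenches of measure zero. Altogether we obtain:

\begin{result}\label{res:fold}
For almost every quench each real zero of $G$ is regular or a fold. Whenever this
is the case, the critical times are exactly the times of the folds, and every
bounded interval contains finitely many. Near a critical time,
\begin{align}
r(t)&=\text{smooth}-\eta\sum_{\text{folds}}C\,[\delta\sgn q]_+^{3/2}
\big(1+O(\delta)\big)\ ,\nonumber\\
C&=\frac{2\sqrt2}{3\pi}\,\frac{|\nabla b|}{|\nabla\zeta|^2\sqrt{|q|}}\ .
\label{eq:amp}
\end{align}
\end{result}

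The density of zeros on the time axis is
$(4\pi^2|\nabla b|)^{-1}\sqrt{2/|q\delta|}$ to leading order on the inner side of a
fold. The inverse square root of the two-band case\cite{mcss} is therefore generic
for any number of bands. The factor $1/[1+(\partial_ba)^2]$ is the angular factor
in the electrostatic argument of Ref.~\onlinecite{sk}.

\subsection{2d multiband models}
A real zero of $G$ requires a zero of $F$ on the torus $|\xi_j|=1$. For $m=1$ the
polynomial is linear, and the triangle inequality decides whether such a zero
exists.\cite{hb} For $1<m<M-1$ the phases of the monomials $\xi^S$ are not
independent, so this argument fails. We use winding numbers instead, as in the
theory of amoebas of polynomials.\cite{fpt}

Suppose that $n_S<1$. Then $P_SV$ is invertible as a map onto the range of $P_S$,
and we can define
\begin{align}
K=(1-P_S)V(P_SV)^{-1}\ ,\quad\|K\|^2=\frac{n_S}{1-n_S}\ .
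\end{align}
Let $\xi_S$ and $\xi_{\bar S}$ be the restrictions of $\sum_j\xi_j\Pi_j$ to the bands
inside and outside $S$. Inserting $V=(1+K)P_SV$ into eq.~\eqref{eq:F} gives
\begin{align}
F=p_S\,\xi^S\det\left(1+\xi_S^{-1}K^\dagger\xi_{\bar S}K\right)\ .\label{eq:FK}
\end{align}
If $n_S<1/2$, then $\|K\|<1$ and $F$ has no zero on the torus. Its winding number
along the $\xi_j$ circle is then $1$ for $j\in S$ and $0$ otherwise. In particular,
at most one set $S$ has $n_S<1/2$.

Conversely, let $F$ have no zero on the torus. It has degree at most one in each
variable, so each winding number is $0$ or $1$. By homogeneity they add up to $m$.
Let $S$ be the set of bands with winding number $1$. The loop with $\xi_j=1$ inside
$S$ and $\xi_j=e^{i\varphi}$ outside $S$ has winding number zero. On this loop
\begin{align}
F=\prod_{l=1}^m\left(1-n_l+n_le^{i\varphi}\right)\ ,
\end{align}
where the $n_l$ are the eigenvalues of $V^\dagger(1-P_S)V$. A factor with $n_l=1/2$
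has a zero, and one with $n_l>1/2$ winds once. Hence all $n_l<1/2$, and we have
shown
\begin{align}
F(\vec k,\cdot)\neq0\text{ on the torus}\ \Leftrightarrow\ \exists S:\
n_S(\vec k)<\tfrac12\ .\label{eq:torus}
\end{align}
The regions $n_S<1/2$ are open and disjoint. If they cover the connected Brillouin
zone, one of them is the whole zone. In that case $G$ never vanishes and $r$ is
analytic.

Otherwise $F$ has a zero on the torus. The time evolution only comes close to this
point, which by itself does not produce a zero of $G$.\cite{mb} In
appendix~\ref{app:condition} we prove that for almost every quench $G$ does have a
real zero. Since $G(\vec k,0)=1$ and $G(\vec k,-t)=G(\vec k,t)^*$, there is a smallest
positive time with a zero. That zero is not regular, because regular zeros persist
to earlier times. So it is a fold, and Result~\ref{res:fold} applies.

\begin{result}\label{res:crit}
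For almost every quench, with any $M$ and $m$, there is no DQPT if and only if
there is a set $S$ of $m$ post-quench bands with
\begin{align}
n_S(\vec k)<\tfrac12\quad\text{for all }\vec k\ .\label{eq:crit}
\end{align}
\end{result}

The ``if'' part holds for every quench with distinct bands. For $m=1$,
eq.~\eqref{eq:crit} reduces to the overlap condition of
Refs.~\onlinecite{hb,mb}.

The criterion has a topological consequence. Under condition \eqref{eq:crit}, $P_S$
maps the bundle of filled states isomorphically onto the bundle of the bands $S$.
Thus almost every quench has a DQPT if the initial Chern number is not the sum of
the Chern numbers of $m$ distinct post-quench bands. This extends the statements of
Refs.~\onlinecite{vajna2015,hb} to arbitrary filling.

\subsection{The long time limit}
We compare the time average $\bar r=\lim_{T\to\infty}T^{-1}\int_0^Tr(t)\,\D t$ with
\begin{align}
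r_S=-\eta\bz\ln p_S(\vec k)\ .
\end{align}
If filling the bands $S$ defines an eigenstate of $H_1$, and $\mathcal F_S$ is its
fidelity with $|\psi_i\rangle$, then $r_S=-\lim N^{-1}\ln\mathcal F_S^4$. For almost
every quench no $p_S$ vanishes identically. Being analytic, each $p_S$ then has an
integrable logarithm.

We use a theorem of Jessen and Tornehave.\cite{jt} For a finite sum
$g(t)=\sum_lc_le^{i\omega_lt}\not\equiv0$ with real $\omega_l$, the time average of
$\ln|g|$ exists and is the limit, as $\varepsilon\to0$, of the time averages of
$\ln\max(|g|,\varepsilon)$. Let the $E_j(\vec k)$ be rationally independent. Weyl's
equidistribution theorem then shows that the time average of $\ln|G|$ equals the
torus average $\langle\ln|F|\rangle_\xi$.

The time average may be taken under the momentum integral. To see this, let $S_0$
be the $m$ lowest bands and $E_S=\sum_{j\in S}E_j$. The function
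$g(z)=\sum_Sp_Se^{-(E_S-E_{S_0})z}$ obeys $|g|\leq1$ for $\RE z\geq0$, and
$g(T)\geq p_{S_0}$. Since $\ln|g|$ is subharmonic, the Poisson average of
$\ln|g(it)|$ with kernel $T/[\pi(T^2+t^2)]$ is at least $\ln p_{S_0}$. The kernel is at
least $1/(2\pi T)$ on $[0,T]$, so
\begin{align}
0\leq-\frac1T\int_0^T\ln|G|\,\D t\leq-2\pi\ln p_{S_0}\ ,
\end{align}
and dominated convergence applies.

Now let $\lambda_l$ be the eigenvalues of $\xi_S^{-1}K^\dagger\xi_{\bar S}K$ in
eq.~\eqref{eq:FK}. We first average over a common phase of $\xi_{\bar S}$. Jensen's
formula gives, for every $S$,
\begin{align}
\bar r=r_S-\eta\bz\Big\langle\sum_l\big[\ln|\lambda_l|\big]_+\Big\rangle_\xi\ .
\label{eq:sumrule}
\end{align}
The integrand vanishes if $\|K\|\leq1$. It is positive if $\|K\|>1$, because at
$\xi_j=1$ the largest eigenvalue is $\|K\|^2$. Thus $\bar r=r_S$ is equivalent to
$\max_{\vec k}n_S\leq1/2$. The case $\max_{\vec k}n_S=1/2$ has measure zero
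(appendix~\ref{app:condition}), and Result~\ref{res:crit} yields:

\begin{result}\label{res:long}
For almost every quench $\bar r\leq r_S$ for all $S$. Equality holds for some $S$ if
and only if there is no DQPT, and $S$ is then the set in eq.~\eqref{eq:crit}.
\end{result}

Suppose that $H_1$ is gapped with $m$ filled bands, and that $n_{S_0}<1/2$ at one
momentum at least. Then only $S=S_0$ is possible in eq.~\eqref{eq:crit}. For the
time average, Result~\ref{res:long} thus proves the relation to the ground state
fidelity discussed in Refs.~\onlinecite{hv,sk}, together with its converse.

\section{Dynamical phase transitions in the Kitaev honeycomb
model\label{sec:kitaev}}
In this section $\vec J_0\neq\vec J_1$ have positive components, and neither lies on
a phase boundary. No genericity is assumed. We write $f_{0}=f_{\vec J_{0}}$ and
$f_{1}=f_{\vec J_{1}}$, and $(\alpha,\beta,\gamma)$ denotes a cyclic permutation of
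$(x,y,z)$.

\subsection{Zeros of the dynamical partition function in the Kitaev model}
In the flux-free sector $\eta=1$ and\cite{sk,vajna2015}
\begin{align}
G&=\cos Et+ix\sin Et\ ,\nonumber\\
E&=2|f_1|\ ,\quad x=\frac{W}{|f_0||f_1|}\ ,\quad W=\RE(f_0f_1^*)\ .
\end{align}
The zeros are
\begin{align}
\zeta_\ell=\frac{(\ell+\frac12)\pi+i\artanh x}{E}\ ,\quad\ell\in\mathbb Z\ ,
\label{eq:zeta}
\end{align}
so real zeros lie on the set $\Gamma=\{\vec k:W=0\}$.

With $c_x=\cos k_y$, $c_y=\cos k_x$, and $c_z=\cos(k_x-k_y)$ we have
\begin{align}
|f_{\vec v}|^2&=\vec v^{\,2}+2\sum_\alpha v_\beta v_\gamma c_\alpha\ ,\\
W&=\vec J_0\cdot\vec J_1+\sum_\alpha s_\alpha c_\alpha\ ,\quad
s_\alpha=J_0^\beta J_1^\gamma+J_0^\gamma J_1^\beta\ .
\end{align}
Define $w_\alpha=\sqrt{s_\beta s_\gamma/(2s_\alpha)}$, so that
$s_\alpha=2w_\beta w_\gamma$. Then $W=\vec J_0\cdot\vec J_1-\vec w^{\,2}+|f_{\vec w}|^2$.
Up to a constant, $W$ is the squared dispersion of a third Kitaev model, and its
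minimum is
\begin{align}
W_{\min}=\vec J_0\cdot\vec J_1-\vec w^{\,2}
+\Big[2\max_\alpha w_\alpha-\sum_\alpha w_\alpha\Big]_+^2\ .\label{eq:Wmin}
\end{align}
Since $W(0)=1$, the function $W$ changes sign exactly if $W_{\min}<0$.

This covers the cases of Ref.~\onlinecite{sk}. At an invariant momentum $W=f_0f_1$ is
nonzero, and for a quench between different phases it is negative at one of them.
If one of the couplings lies in $B$, the corresponding $f$ is a local
diffeomorphism at its Dirac points. The other $f$ does not vanish there, because
the Dirac points determine $\vec J$. Hence $W$ changes sign.

There are further cases. At $\vec k=(2\pi/3,-2\pi/3)$ all $c_\alpha=-1/2$, so that
$W=(3\vec J_0\cdot\vec J_1-1)/2$. Therefore $W_{\min}<0$ whenever
$\vec J_0\cdot\vec J_1<1/3$. An example inside the gapped phase $A_z$ is
\begin{align}
(0.43,0.05,0.52)\to(0.05,0.43,0.52)\ ,\label{eq:example}
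\end{align}
for which $\vec J_0\cdot\vec J_1=0.3134$.

\subsection{Real time evolution\label{sec:realtime}}
To locate the critical times we need the stationary points of $E$ on $\Gamma$. They
follow from a rigidity property of functions
$\Phi=\text{const}+\sum_\alpha\phi_\alpha c_\alpha$.

Let $\vec k_*$ not be invariant. The numbers $e^{ik_x},e^{ik_y},1$ then span the
plane, so there is a real $\vec u\neq0$, unique up to a factor, with
$f_{\vec u}(\vec k_*)=0$. At least two components of $\vec u$ are nonzero. The three
gradients $\nabla c_\alpha$ also span the plane at $\vec k_*$. Hence the coefficient
vectors $\vec\phi$ for which $\vec k_*$ is stationary form a line, and this line
contains the coefficients of $|f_{\vec u}|^2$. Thus
\begin{align}
\nabla\Phi(\vec k_*)=0\ \Rightarrow\ \Phi=\Phi(\vec k_*)+\mu|f_{\vec u}|^2
\label{eq:rigid}
\end{align}
for some real $\mu$. Every such stationary point is a global extremum.

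Let $W_{\min}<0$. The set $\Gamma$ contains no invariant momentum, and $0$ is not an
extremal value of $W$. By eq.~\eqref{eq:rigid}, $\nabla W\neq0$ on $\Gamma$, so
$\Gamma$ is a smooth curve. At a stationary point $\vec k_*$ of $|f_1|^2$ on $\Gamma$
there is a Lagrange multiplier $\lambda$, and eq.~\eqref{eq:rigid} gives
\begin{align}
|f_1|^2-\lambda W=|f_1(\vec k_*)|^2+\mu|f_{\vec u}|^2\quad\text{for all }\vec k\ .
\label{eq:lagrange}
\end{align}
If $\mu=0$, comparing coefficients gives
$\lambda(J_0^\beta/J_1^\beta+J_0^\gamma/J_1^\gamma)=2$ for all pairs, which forces
$\vec J_0=\vec J_1$. So $\mu\neq0$, and $\vec k_*$ is a global extremum of $E$ on
$\Gamma$.

This extremum is nondegenerate and attained only at $\pm\vec k_*$. If all
$u_\alpha\neq0$, then $f_{\vec u}$ vanishes only at $\pm\vec k_*$ and is a local
diffeomorphism there, which proves the claim. If one $u_\alpha=0$, then $f_{\vec u}$
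vanishes to first order on a line through two invariant momenta. On that line $W$
is an affine function of $\cos\varphi$, with the invariant momenta at
$\varphi=0,\pi$. As $W\neq0$ at these two points, $\Gamma$ crosses the line
transversally and only at $\pm\vec k_*$. The claim follows again.

Hence $E$ has exactly two stationary values $E_-<E_+$ on $\Gamma$. By
eq.~\eqref{eq:lagrange},
\begin{align}
E_+^2=4\min_\lambda\max_{\vec k}\left(|f_1|^2-\lambda W\right)\ ,
\end{align}
and $E_-^2$ is obtained by exchanging $\min$ and $\max$. We have $E_-=0$ exactly if
$\vec J_1\in B$. Apart from Dirac points, eq.~\eqref{eq:zeta} shows that the extrema
are folds and that all other real zeros are regular. The two folds $\pm\vec k_*$
contribute to eq.~\eqref{eq:amp} the total amplitude
\begin{align}
C_\pm=\frac{4\sqrt2}{3\pi}\,
\frac{|\nabla x|\,E^{3/2}}{\left(|\nabla x|^2+t_c^2|\nabla E|^2\right)\sqrt{t_c|E''|}}\ ,
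\end{align}
where $E''$ is the second derivative along $\Gamma$ and all quantities are taken at
$\vec k_*$.

The Dirac points of $f_1$ are harmless, since $G=1$ there. If $\vec J_0\in B$,
however, $x$ is discontinuous at the Dirac points $\pm\vec k_D$ of $f_0$, which lie on
$\Gamma$. Let $E_D=E(\vec k_D)>0$. As long as $\cos E_Dt\neq0$, the function $|G|$ is
bounded below near $\vec k_D$ and no singularity arises. In
appendix~\ref{app:dirac} we show that at $\cos E_Dt=0$ there is one. Its exponent is
$3$ if $E$ is not stationary on $\Gamma$ at $\vec k_D$, and $2$ otherwise.

To decide between the two cases, put $\rho_\alpha=J_1^\alpha/J_0^\alpha$. If $\vec k_D$ is
stationary, eq.~\eqref{eq:lagrange} holds with $\vec u=\vec J_0$. Comparing
coefficients shows that $(\rho_\beta-\lambda/2)(\rho_\gamma-\lambda/2)$ is the same for
all pairs, so two of the $\rho_\alpha$ coincide. Conversely, if two of them equal
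$\rho$, then $|f_1-\rho f_0|$ is constant. On $\Gamma$ this means that
$|f_1|^2+\rho^2|f_0|^2$ is constant, and $\vec k_D$ is the maximum of $E$.

Finally, for $W_{\min}>0$ there are no real zeros. For $W_{\min}=0$ there are real
zeros, but $r$ is nevertheless analytic (appendix~\ref{app:dirac}). Singularities of
different types cannot cancel if their times coincide, because they differ in the
exponent or in the side on which they occur. This completes the classification.

\begin{result}\label{res:kitaev}
In the flux-free sector DQPTs occur if and only if $W_{\min}<0$, with $W_{\min}$ given
by eq.~\eqref{eq:Wmin}. The positive critical times are then exactly
$t_c=(\ell+\frac12)\pi/E_c$, $\ell=0,1,\dots$, with the following values of $E_c$ and
leading singular terms of $r$, where $\delta=t-t_c$:
\begin{enumerate}
\item $E_c=E_+$, with $-C_+[\delta]_+^{3/2}$;
\item $E_c=E_-$ if $\vec J_1\notin B$, with $-C_-[-\delta]_+^{3/2}$;
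\item $E_c=E_D$ if $\vec J_0\in B$, with $-C_D|\delta|^3$ and $C_D>0$.
\end{enumerate}
The only exception is $\vec J_0\in B$ with two equal ratios $J_1^\alpha/J_0^\alpha$. Then
$E_D=E_+$, and the first and third families are replaced by a single one with
singular term $-C_D'[\delta]_+^2$, $C_D'>0$.
\end{result}

In particular, the quench \eqref{eq:example} has DQPTs although it stays in one
gapped phase. The third family lies inside the intervals covered by zeros. For the
quench $(0.4,0.3,0.3)\to(0.3,0.4,0.3)$ studied in Ref.~\onlinecite{sk} one has
$c_z(\vec k_D)=-2/3$ and $E_D=2/\sqrt{30}$. The third derivative of $r$ therefore jumps
at $t=(2\ell+1)\pi\sqrt{30}/4$. The exceptional case includes the common protocol in
which only one coupling is changed, up to normalization.

\subsection{The long time limit}
In the Kitaev model no time average is needed. With $\kappa=(1-|x|)/(1+|x|)$,
\begin{align}
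\ln|G|=\ln\frac{1+|x|}{2}-\sum_{l\geq1}\frac{(-\kappa)^l}{l}\cos(2lEt)\ .
\end{align}
The series is dominated by $-\ln(1-\kappa)\leq-\ln|W|$, which is integrable. Since
$\nabla E\neq0$ almost everywhere, the momentum integral of each term tends to zero
by the Riemann--Lebesgue lemma. The ground state fidelity corresponds to
$r_{S_0}=-\bz\ln[(1+x)/2]$, and therefore
\begin{align}
\lim_{t\to\infty}r(t)=r_{S_0}-2\int_{x<0}\frac{\D^2k}{4\pi^2}\artanh|x|\ .
\end{align}
By Result~\ref{res:kitaev}, the limit falls below the fidelity value if and only if
there are DQPTs. This accounts for the deviation seen numerically in
Ref.~\onlinecite{sk}.

\subsection{Other flux sectors}
Consider now an arbitrary gauge field on a periodic lattice of $N$ unit cells, and
let the initial state be the fermionic ground state of $h_0$ in eq.~\eqref{eq:T}. It is
a state of the spin model if it obeys the global parity constraint.\cite{pcl} We
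assume $W_{\min}>0$.

For a unit vector $v$ the three vectors $T_\alpha v$ have unit length. Using
$s_\alpha=2w_\beta w_\gamma$ and the triangle inequality,
\begin{align}
\tfrac18v^\dagger\{h_0,h_1\}v=\vec J_0\cdot\vec J_1-\vec w^{\,2}
+\Big\|\sum_\alpha w_\alpha T_\alpha v\Big\|^2\geq W_{\min}\ .
\end{align}
In particular, $h_0$ and $h_1$ are invertible. For Hermitian $X$ and
$\mathcal R=(h+is)^{-1}$ one has
$\mathcal RX+X\mathcal R^\dagger=\mathcal R\{h,X\}\mathcal R^\dagger$. Symmetric integration
over $s$ gives
\begin{align}
\{\sgn h,X\}=\frac1\pi\int_{-\infty}^\infty\D s\;\mathcal R\{h,X\}\mathcal R^\dagger\ .
\end{align}
Thus $\{h,X\}\geq c>0$ implies $\{\sgn h,X\}\geq c/\|h\|$. We apply this twice, with
$\|h_{0}\|,\|h_1\|\leq2$, and obtain $\{\sgn h_0,\sgn h_1\}\geq2W_{\min}$. The projectors
$P_0,P_1$ onto the negative energies therefore obey
$\|P_0-P_1\|^2\leq(1-W_{\min})/2$.

The derivation of eq.~\eqref{eq:FK} did not use translation invariance. With
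$P_S=P_1$ it shows that $Z(z)^2$ equals, up to a nonvanishing exponential factor,
\begin{align}
\det\left(1+e^{-z|h_1|}K^\dagger e^{-z|h_1|}K\right)\ ,\quad
\|K\|^2\leq\frac{1-W_{\min}}{1+W_{\min}}\ .
\end{align}
The matrix added to $1$ has norm below one for $\RE z>-\frac12\artanh W_{\min}$. In
this half plane $N^{-1}\ln Z$ is analytic and bounded on compact sets, uniformly in
$N$ and in the gauge field. Montel's theorem then gives:

\begin{result}
If $W_{\min}>0$, then in every flux sector $Z(z)\neq0$ for
$\RE z>-\frac12\artanh W_{\min}$. Along any sequence of gauge fields, periodic or not,
every limit of the rate function is analytic at all real times.
\end{result}

By Result~\ref{res:kitaev} the threshold $W_{\min}=0$ cannot be lowered. The flux-free
sector is the first one in which DQPTs appear.

\section{Conclusions}
For almost every quench of two-dimensional free fermions, three properties turned
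out to be equivalent: the rate function is analytic, a fixed set of post-quench
bands stays within an angle $\pi/4$ of the filled states, and the time-averaged rate
function is given by a fidelity. When DQPTs occur they have the exponent $3/2$,
whatever the number of bands and the filling.

In the Kitaev honeycomb model the occurrence of DQPTs is decided by the sign of the
single number \eqref{eq:Wmin}, which can be negative inside a gapped phase. There
are at most three families of critical times. One of them is due to the Dirac
points of the initial state and has a different exponent.

Some cases are not covered. Multiband models with additional symmetries form a set
of measure zero. For them condition \eqref{eq:crit} still excludes DQPTs and
eq.~\eqref{eq:amp} still describes every fold, but the remaining statements have to
be checked separately, as we did for the Kitaev model. For flux sectors without
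translation invariance we have proved only the absence of DQPTs. Whether they
survive there for $W_{\min}<0$, and whether the exponent $3/2$ is stable against
interactions, remains open.

\appendix
\section{Rate function near a real time zero\label{app:local}}
Let all zeros at time $t_0$ be regular. There are finitely many, and around each we
fix the small disc $|G(\vec k,t_0)|\leq\varepsilon$. Outside the discs $|G|$ is bounded
below, so this part of eq.~\eqref{eq:r} is analytic near $t_0$.

On a disc we use $g=G(\vec k,t)$ as the integration variable. The image is a
star-shaped domain $|g|\leq\varrho(\varphi,t)$. Both $\varrho$ and the Jacobian
$j(g,t)$ of the inverse map are real analytic. The contribution
\begin{align}
\int_0^{2\pi}\D\varphi\int_0^1\D s\;s\varrho^2\ln(s\varrho)\,
j(s\varrho e^{i\varphi},t)
\end{align}
is therefore analytic in $t$. The same substitution shows that
$\int\D^2k\,\chi\ln|G|$ is smooth in $t$ if the smooth cutoff $\chi$ is supported near a
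regular zero. By a partition of unity, each nonregular zero can thus be treated
separately.

To prove eq.~\eqref{eq:transverse}, continue $a(y,b)$ to complex $b$. Since
$\partial_ba+i\neq0$, the function $t-a-ib$ equals $b-b_*(t,y)$ times an analytic
nonvanishing factor. The root $b_*$ vanishes at $t=a(y,0)$, and there
$\partial_tb_*=1/(\partial_ba+i)$. Hence $|\IM b_*|$ is $|t-a(y,0)|$ times a positive
analytic function, whose value at $t=a(y,0)$ is $1/[1+(\partial_ba)^2]$.

The integral $\int\D b\,w\ln|b-b_*|$ is the potential of a smooth line charge. It is
even in $\IM b_*$ and smooth up to the real axis from above, with normal derivative
$\pi w$. Splitting a smooth extension into its even and odd parts, we can write it as
$U_0+|\IM b_*|\,U_1$. Here $U_0$ and $U_1$ are smooth in $(b_*,y)$, and $U_1=\pi w$ on
the real axis. This proves eq.~\eqref{eq:transverse}.

\section{Zeros for almost every quench\label{app:generic}}
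Let $\theta$ denote the coefficients of $(h_0,h_1)$. We use the parametric
transversality theorem:\cite{gp} if $0$ is a regular value of a smooth map of
$(\vec k,t,\theta)$, then for almost every $\theta$ it is a regular value of the map at
fixed $\theta$. In steps 1 to 4 the invariant momenta are excluded for BCS-type
systems.

\emph{1. Free parameters.} At a given $\vec k$, the value and the two first
derivatives of $h$ can be chosen as arbitrary Hermitian matrices. For
number-conserving systems this is clear. For BCS-type systems $\RE h$ is odd in
$\vec k$ and $\IM h$ is even. The even functions $1,c_x,c_y,c_z$ realize any value and
gradient at a noninvariant momentum. So do the odd functions obtained by multiplying
them by $\sin k_x$ or $\sin k_y$, one of which is nonzero.

Degenerate Hermitian matrices have codimension three. Hence for almost every
$\theta$ the bands are distinct at all $\vec k$. At the invariant momenta this holds
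because a generic antisymmetric matrix of even size has simple spectrum. By Fubini's
theorem, for almost every $\theta$ the $E_j$ are also rationally independent at almost
every $\vec k$.

Moreover, for $t\neq0$ the map $(\vec k,t,\theta)\mapsto(P,X)=(P_0,th_1)$ is a
submersion onto an open subset of the manifold $\mathcal Y$ of pairs of a rank $m$
projector and a Hermitian matrix. We put $U=e^{-iX}$ and $\mathcal A=V^\dagger UV$.

\emph{2. The kernel of $\mathcal A$ is at most one-dimensional.} Otherwise there is a
two-dimensional subspace with orthonormal frame $L$ such that $PL=L$ and $PUL=0$. In
particular $L^\dagger UL=0$. Under the variation $\delta L=UL\alpha$, with a complex
$2\times2$ matrix $\alpha$, the matrix $L^\dagger UL$ changes by
$\alpha^\dagger+(L^\dagger U^2L)\alpha$. The kernel of this real-linear map cannot contain
both $\alpha\neq0$ and $i\alpha$, so its rank is at least four. The admissible pairs of
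$X$ and subspace therefore lie locally in a manifold of dimension $M^2+4(M-2)-4$.

For each pair, $P$ ranges over a Grassmannian of real dimension $2(m-2)(M-m-2)$. The
total is $\dim\mathcal Y-4$. As $(\vec k,t)$ has only three components, this set is
avoided for almost every $\theta$.

\emph{3. The map $\det\mathcal A:\mathcal Y\to\mathbb C$ has rank two at the remaining
zeros.} Let $v$ and $w$ be the unit vectors in the range of $P$ that correspond to the
right and left null vectors of $\mathcal A$. Then $PUv=0$. The variation of the
determinant is a nonzero multiple of the matrix element of $\delta\mathcal A$ between
$w$ and $v$.

Rotate $V$ by $e^{i\Omega}$ with $\Omega=c\,w(Uv)^\dagger+\text{h.c.}$ and small complex
$c$. The matrix element is $i(\chi c^*-c)$, where $\chi=(w^\dagger v)(w^\dagger U^2v)$.
For $|\chi|<1$ this covers all complex directions. If $|\chi|=1$, we may take $w=v$,
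and $U^2v=e^{2i\varphi}v$ for some $\varphi$. The rotations then give the line
$e^{i\varphi}\mathbb R$. The variation $\delta X=e^{-i\varphi}U+e^{i\varphi}U^\dagger$
commutes with $X$ and gives $v^\dagger\delta U\,v=-2ie^{i\varphi}$, which is the missing
direction.

By transversality, for almost every $\theta$ the differential of $G$ in $(\vec k,t)$ has
rank two at all zeros. The zeros then form smooth curves. Their tangent vector
$\nabla_{\vec k,t}\RE G\times\nabla_{\vec k,t}\IM G$ has the time component $\mathcal J$.

\emph{4. The zeros of $\mathcal J$ on these curves are simple.} At a point with
$G=\mathcal J=0$, vary $h_1$ such that $\delta h_1=0$ and
$\partial_{k_i}\delta h_1=\varepsilon_ih_1$ there. This leaves $G$ unchanged and adds
$\varepsilon_it\,\partial_tG$ to $\partial_{k_i}G$. Thus
\begin{align}
\delta\mathcal J=t\IM\left(\varepsilon_x\partial_tG^*\partial_{k_y}G
+\varepsilon_y\partial_{k_x}G^*\partial_tG\right)\ .
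\end{align}
The coefficients are the other two minors of the differential of $G$. They do not
both vanish, since the rank is two. So $0$ is a regular value of $(G,\mathcal J)$ on the
open set where that rank is two, and transversality proves the claim.

At a zero with $\mathcal J=0$, rank two implies $\partial_tG\neq0$ and $\nabla b\neq0$. A
simple zero of $\mathcal J$ is a nondegenerate extremum of $t$ along the curve. The zero
is therefore a fold. Folds are isolated, so a bounded time interval contains finitely
many.

\emph{5. Invariant momenta of BCS-type systems.} Fix $h_1$ at such a momentum. The
admissible projectors form the manifold $P^*=1-P$, and a change of $h_0$ moves $P$ in
every direction on it. The flow that applies $e^{-sh_1}$ to the range of $P$ preserves
this manifold, because $e^{-sh_1}$ is complex orthogonal. It replaces $G(t)$ by a
nonzero multiple of $G(t-2is)$. An entire function has countably many zeros, so on
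each flow line only countably many $s$ give a real zero. By Fubini's theorem, $G$ has
no real zero at an invariant momentum for almost every $\theta$.

We also need that $n_S\neq1/2$ at these momenta for almost every $\theta$. The equality
implies $\det[V^\dagger(1-2P_S)V]=0$. This analytic function equals $\pm1$ on the
eigenstates of $h_1$, and both components of the manifold contain eigenstates. Its
zeros thus have measure zero.

\section{Condition for real time zeros of the partition
function\label{app:condition}}
We show that, for almost every $\theta$, a zero of $F$ on the torus implies a real zero
of $G$. For $M=2$ this is immediate: a zero on the torus means that the two weights
are equal, and then $G$ vanishes at $t=\pi/(E_2-E_1)$. Let $M\geq3$.

Among the quenches with distinct bands, let $\mathcal D$ be the set of those for which
$F(\vec k,\xi)=0$ at some $\vec k$ and some $\xi$ on the torus. Let
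$\mathcal C\subset\mathcal D$ be the subset for which this zero can be chosen such that
\begin{align}
\vec p\mapsto F\big(\vec k,(\xi_je^{-i\vec p\cdot\nabla E_j})_j\big)\ ,\quad
\vec p\in\mathbb R^2\ ,\label{eq:limitmap}
\end{align}
has nonzero Jacobian at $\vec p=0$.

\emph{1. Almost every quench in $\mathcal C$ has real zeros.} By the implicit function
theorem, a zero with this property persists for nearby $\vec k$. We can therefore
assume that the $E_j(\vec k)$ are rationally independent. Kronecker's theorem provides
times $T_l\to\infty$ with $e^{-iE_j(\vec k)T_l}\to\xi_j$ for all $j$. Then
$G(\vec k+\vec p/T_l,T_l)$ converges to the function \eqref{eq:limitmap}, locally
uniformly in $\vec p$. The limit has winding number $\pm1$ on a small circle around
$\vec p=0$. For large $l$ the same holds for $G$, which thus vanishes inside the circle.

\emph{2. Almost every quench in $\mathcal D$ is a limit of quenches in $\mathcal C$.} For
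BCS-type systems we may assume that the zero lies at a noninvariant momentum. Indeed,
at an invariant one eq.~\eqref{eq:torus} and step 5 of appendix~\ref{app:generic} give
$n_S>1/2$ for all $S$, and this persists nearby. We can then vary $P_0(\vec k)$ and the
gradients $\nabla E_j(\vec k)$ freely and independently.

First perturb $P_0$ such that all $p_S\neq0$. By Hurwitz's theorem $F$ still has a zero
close to the original one, possibly off the torus. The polynomial $F$ is now
irreducible. Two nonconstant factors would be homogeneous in disjoint sets of
variables. The number of elements of $S$ in one of these sets would then be the same
for all $S$, which is false.

Put $\Phi_j=\xi_j\partial F/\partial\xi_j$. As $\Phi_2$ is not a multiple of $F$, it is
nonzero on a dense open part of the hypersurface $F=0$, which is smooth there. Consider
the ratio $\Phi_1/\Phi_2$, a component of the logarithmic Gauss map.\cite{mikhalkin} If
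it were real on an open piece of the hypersurface, it would be a constant $c$ there,
being holomorphic. Irreducibility would give $\Phi_1-c\Phi_2=c'F$, that is,
\begin{align}
[1\in S]-c\,[2\in S]=c'\quad\text{for all }S\ ,
\end{align}
where the brackets are $1$ or $0$ according to whether the statement is true. For
$M\geq3$ the pair of brackets takes the values $(1,0)$, $(0,1)$, and at least one of
$(0,0)$, $(1,1)$. This is a contradiction. Hence arbitrarily close to the original zero
there is a zero $\xi$ with $\IM(\Phi_1^*\Phi_2)\neq0$.

Next apply $\sum_j|\xi_j|^{1/2}\Pi_j$ to the range of $P_0$. This small change rescales
the variables of $F$ and moves the zero onto the torus, without changing
$\Phi_1/\Phi_2$. The Jacobian of the map \eqref{eq:limitmap} is
$\sum_{j,l}\IM(\Phi_j^*\Phi_l)\,\partial_{k_x}E_j\,\partial_{k_y}E_l$. This is a nonzero
polynomial in the gradients, so a small change of them makes it nonzero. The
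resulting quench lies in $\mathcal C$.

\emph{3. The set $\mathcal D\setminus\mathcal C$ has measure zero.} Both sets are defined by
polynomial conditions, with quantifiers, on $\theta$, $e^{ik_x}$, $e^{ik_y}$, $\xi$, and
the eigenvalues and projectors. By the Tarski--Seidenberg theorem they are
semialgebraic, and a semialgebraic set of positive measure has interior
points.\cite{bcr} By step 2, $\mathcal D\setminus\mathcal C$ has none. Together with step 1
this proves the claim.

The same argument shows, for any $M$, that the quenches with $\max_{\vec k}n_S=1/2$ have
measure zero. They form a semialgebraic set. For almost all of them the maximum is
attained at a momentum where $P_0$ can be varied freely, and there an arbitrarily
small change makes $n_S>1/2$.

\section{Dirac points and marginal quenches\label{app:dirac}}
\emph{1. Dirac points.} Let $\vec J_0\in B$ and $t_c=(\ell+\frac12)\pi/E_D$. Near
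$\vec k_D$ the function $\psi=f_0f_1^*/|f_1|$ is an analytic complex coordinate, with
$x=\RE\psi/|\psi|$. For $t$ near $t_c$, the function $|G|$ is bounded below outside a
narrow double cone around the imaginary $\psi$ axis. Inside the cone we put
$\psi=y(i+v)$ with small real $y$ and $v$. Then
\begin{align}
\D^2\psi=|y|\,\D y\,\D v\ ,\quad x=\frac{v\sgn y}{\sqrt{1+v^2}}\ .
\end{align}
Since $|G|$ is even in $x$, the factor $\sgn y$ can be dropped. The resulting function
is analytic in $(y,v,t)$ and vanishes at
$\zeta=[(\ell+\frac12)\pi+i\operatorname{arsinh}v]/E$. We use $b=\IM\zeta$ in place of $v$
and apply eq.~\eqref{eq:transverse}. Up to a smooth function, the contribution to $-r$ is
\begin{align}
\int\D y\;|y|\,A(t,y)\,|t-a(y)|\ ,\quad A(t_c,0)>0\ ,
\end{align}
where $a(y)=(\ell+\frac12)\pi/E$ is evaluated on $\Gamma$.

Differentiating $|t-a(y)|$ twice with respect to $t$ gives a delta function at $t=a(y)$,
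with weight two. If $a'(0)\neq0$, the leading singular term is therefore
$A|\delta|^3/[3a'(0)^2]$. Otherwise $\vec k_D$ is the nondegenerate maximum of $E$ by
section~\ref{sec:realtime}, so that $a''(0)>0$. The leading singular term is then
$2A[\delta]_+^2/a''(0)$. The point $-\vec k_D$ contributes equally.

\emph{2. Marginal quenches.} Let $W_{\min}=0$. Both couplings then lie in the same gapped
phase, and $\kappa=(1-x)/(1+x)\leq1$ is analytic. Up to a constant, $-r(t)$ is the real
part of
\begin{align}
\Lambda(t)=\bz\ln\left(1+\kappa e^{-2iEt}\right)\ .
\end{align}
This function is analytic for $\IM t<0$ and continuous up to the real axis, since
$\ln(1-\kappa)$ is integrable.

We have $\kappa=1$ only at the minima of $W$, which are not invariant momenta. There
$\nabla E\neq0$. Otherwise eq.~\eqref{eq:rigid}, applied to $W$ and to $|f_1|^2$, would make
$|f_1|^2-\lambda W$ constant for some $\lambda$, which forces $\vec J_0=\vec J_1$.

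Fix $t_0>0$ and deform the integration contour by
$\vec k\to\vec k-i\varepsilon\nabla E$. Near the minima of $W$ this changes $|\kappa|$ by
$O(\varepsilon^2)$. For $t$ near $t_0$ with $\IM t\leq0$ it also gives
$|e^{-2iEt}|\leq\exp[-2\varepsilon|\nabla E|^2\RE t+O(\varepsilon^2)]$ there. Elsewhere
$\kappa$ is bounded away from one. So $|\kappa e^{-2iEt}|<1$ on the whole contour for all
small $\varepsilon>0$. By Cauchy's theorem the deformation does not change $\Lambda$ for
$\IM t<0$, and the deformed integral is analytic in a full neighborhood of $t_0$. Since
$r$ is even and $G$ has no zeros near $t=0$, the rate function is analytic at all real
times.

\end{document}
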